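\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NL}{\mathrm{NL}}
\newcommand{\coNL}{\mathrm{coNL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ssig}{\Sigma^{\sigma}_1}
\newcommand{\Sd}{\Sigma^{\tau_d}_1}
\newcommand{\St}{\Sigma^{\tau}_1}
\newcommand{\Stwo}{\Sigma^{\varrho}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Membership in Boolean Hierarchies: A Short Proof]
{Membership in Boolean Hierarchies of Regular Languages:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

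\begin{abstract}
Gla{\ss}er, Schmitz, and Selivanov determined the complexity of membership
for the levels of several Boolean hierarchies of regular languages. We give a
short proof of their theorem. Its core is one pigeonhole argument, which
replaces their separate forbidden-chain characterizations. It yields the
following for languages given by deterministic automata:
\begin{itemize}
\item Each level of the Boolean hierarchy over $\Sigma_1$ of the dot-depth
hierarchy is $\NL$-complete, with or without predicates for a fixed modulus.
\item Each level is still $\NL$-complete if all moduli are available. The
original theorem gives decidability here.
\item Each level of the Boolean hierarchy over $\Sigma_2$ of the
Straubing-Th\'erien hierarchy is $\NL$-complete for every fixed alphabet with
at least two letters. The original theorem covers two letters.
\end{itemize}
\end{abstract}

\maketitle

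\section*{Introduction}

A Boolean hierarchy classifies languages by the number of nested differences
needed to build them from a base class. Membership in a level fails exactly
when there are chains of words that alternate between the language and its
complement. For base classes defined in first-order logic, such chains must
exist for each of infinitely many preorders, one for every bound on the size of
the formulas. The task of an efficient algorithm is to check all these
preorders at once.

Gla{\ss}er, Schmitz, and Selivanov \cite{GSS08} solved this task for several
hierarchies. They introduce marked words, whose letters carry loops of the
automaton, and an order on marked words. They prove one characterization for
$\Sigma_1$ and another for $\Sigma_2$ over two letters, and turn these into
logarithmic-space algorithms. The proofs are in the report \cite{GSS07}; see
also the journal version \cite{GSS16}. The present paper reaches the same
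complexity bounds by a shorter route.

{\bf Definitions.}
Words over an alphabet $A$ are viewed as structures on their positions. The
signature $\varrho$ consists of the order and the letter predicates. The
signature $\sigma$ also has constants for the first and last position and the
successor and predecessor functions (which fix the last and the first position,
respectively). Adding predicates for the residue of a position modulo $d$ gives
$\tau_d$, and $\tau=\bigcup_d\tau_d$. The classes $\Ssig$, $\Sd$, and $\St$
consist of the subsets of $A^+$ defined by existential sentences of the
indicated signature. Thus $\Ssig=\Sigma_1^{\tau_1}$. The class $\Stwo$ consists
of the subsets of $A^*$ defined by $\exists^*\forall^*$-sentences of $\varrho$.
The local classes $\cC^d_k$ are defined in section~\ref{sec:local}. For a class
$\cD$, the $n$-th level of its Boolean hierarchy is
\[
\cD(n)=\{L_1-(L_2-(\cdots-L_n)) \mid L_i\in\cD,\ L_1\supseteq\cdots\supseteq L_n\}.
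\]

{\bf Our Contribution.}
We prove the following statement.

\begin{main}
Fix an alphabet $A$ with $|A|\ge2$ and numbers $n,d\ge1$, $k\ge0$. For each of
the classes
\[
\cC^d_k(n),\qquad \Ssig(n),\qquad \Sd(n),\qquad \St(n),\qquad \Stwo(n),
\]
deciding whether a deterministic finite automaton over $A$ accepts a language
in the class is $\NL$-complete under logspace many-one reductions. For the
first four classes the alphabet may also be part of the input.
\end{main}

Table~\ref{tab} compares this with \cite{GSS08}. The bound for $\St(n)$ was
left open there. The separate $\mathrm{PSPACE}$-completeness result of
\cite{GSS08}, on quasi-aperiodic languages, does not concern Boolean
hierarchies and is not treated here.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
classes & \cite{GSS08} & this paper\\ \hline\hline
$\cC^d_k(n)$, $\Ssig(n)$, $\Sd(n)$ & $\NL$-complete & $\NL$-complete\\ \hline
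$\St(n)$ & decidable, $\NL$-hard & $\NL$-complete\\ \hline
$\Stwo(n)$ & $\NL$-complete for $|A|=2$ & $\NL$-complete for fixed $|A|\ge2$
\end{tabular}
\medskip
\caption{Complexity of the membership problems.}\label{tab}
\end{table}

The idea is as follows. Cut the first word of a chain into blocks. Starting
from a block, skip to the \emph{last} block of the same type, and repeat. This
leaves a bounded number of pieces, so the other words of the chain can be cut
accordingly. Each skipped piece lies between two blocks of the same type, and
the pigeonhole principle finds matching loops of the automaton in these two
blocks. The loops allow us to drop the first word and to continue with a
shorter chain. This is Theorem~\ref{thm:star}, and it serves for $\Sigma_1$ and
$\Sigma_2$ alike. It needs no marked words, well-quasi-orders, transition
monoids, or factorization forests, and no assumption of star-freeness. Besides
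basic facts on $\NL$, the only result we quote is the classical normal form for
$\Stwo$.

{\bf Related Work.}
The description of Boolean levels by alternating chains goes back to
Hausdorff; see the survey \cite{CPP18}. Schmitz and Wagner \cite{SW98} obtained
the $\NL$ bound for the subword order. Following a chain by a tuple of states,
and inserting words next to loops, are ideas of \cite{SW98,GSS08}. Our
sections~\ref{sec:local} and~\ref{sec:exact} use the standard methods of this
line of work and are included for completeness.

The closest source for section~\ref{sec:char} is the work of Place and Zeitoun
on $\Sigma_2$-chains \cite{PZ14}. They compute all such chains of a given
length in a finite monoid, by recursion on the length; this implies that
$\Stwo(n)$ is decidable for every alphabet. Our jumps are an automaton version
of their saturation rule, and our trees play the role of their compatible sets
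of chains. Their algorithm is a fixpoint computation on sets of chains, and its
completeness rests on Simon's factorization forest theorem. In \cite{PZ18} they
refine this approach to an $\NL$ bound for separation over a fixed alphabet,
which corresponds to chains of two words. What we add is the direct proof of
Theorem~\ref{thm:star}, in a form that gives $\NL$ for chains of any fixed
length, and the elimination of the modulus in Theorem~\ref{thm:tau}. Cutting a
word at last occurrences is a folklore device. Factorial bounds on the modulus
occur in \cite{GSS08} and, for a separation problem, in \cite{Zet18}. The
recent preprint \cite{DD26} addresses the decidability of the full levels of
the dot-depth hierarchy, also by tracking several words at once. We do not use
it.

{\bf Paper Outline.}
Section~\ref{sec:prelim} collects elementary facts on chains and preorders.
Section~\ref{sec:local} deals with $\cC^d_k(n)$. Section~\ref{sec:char}
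contains the central argument, and section~\ref{sec:alg} derives the remaining
algorithms from it. Section~\ref{sec:exact} gives the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $M=(A,Z,\delta,s_0,F)$ for a complete deterministic finite automaton
(dfa) and $L(M)$ for its language. The set of letters occurring in a word $u$
is $\alpha(u)$. Since $\NL=\coNL$ \cite{Imm88,Sze88}, an upper bound for
non-membership is also one for membership.

Given a preorder $\sq$, a \emph{1-alternating chain of length $n$} for a set
$L$ is a sequence $w_0\sq\cdots\sq w_n$ in which $w_i\in L$ holds exactly for
the even $i$.

\begin{lemma}\label{lem:chain}
A set $L$ equals $L_1-(L_2-(\cdots-L_n))$ for some upper sets
$L_1\supseteq\cdots\supseteq L_n$ if and only if it has no 1-alternating chain
of length $n$.
\end{lemma}

\begin{proof}
Via $L_i=\{w\mid h(w)\ge i\}$, such a representation is the same as a monotone
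function $h$ with values in $\{0,\ldots,n\}$ that is odd exactly on $L$. If $h$
exists, a chain would give $1\le h(w_0)<\cdots<h(w_n)\le n$, which is
impossible. Conversely, suppose there is no chain of length $n$. Let $h(w)$ be
the largest number of terms in a 1-alternating chain whose terms are all
$\sq w$, and let $h(w)=0$ if there is none. Then $h$ is monotone and at most
$n$. It is odd exactly on $L$, for otherwise $w$ could be appended to a longest
such chain.
\end{proof}

\subsection{Sentences and Monomials}

We treat two settings together. In both, $\{\eps\}$ and the sets $\{a\}$ for
$a\in A$ are called \emph{basic}. The other basic sets are
\begin{itemize}
\item[(I)] the length classes $A^r(A^d)^*$ for $0\le r<d$, where $d\ge1$ is
given;
\item[(II)] the sets $B^*$ for $B\subseteq A$.
\end{itemize}
A \emph{monomial of degree $k$} is a product of $k$ basic sets. Padding with
$\{\eps\}$ raises the degree at will. Let $\cP$ be the class of finite unions
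of monomials.

In setting (II) we have $\cP=\Stwo$. This is the classical theorem that the
$\Sigma_2$-definable languages are the finite unions of products
$B_0^*a_1B_1^*\cdots a_mB_m^*$ with $B_i\subseteq A$ and $a_i\in A$
\cite{PP86,Arf91}. The counterpart for setting (I) is also known (cf.\
\cite{Tho82,CPS06}); we include the proof.

\begin{proposition}\label{prop:normal}
In setting {\rm(I)}, $L\in\cP$ if and only if $L-\{\eps\}\in\Sd$. Hence
$\cP(n)$ and $\Sd(n)$ contain the same subsets of $A^+$.
\end{proposition}

\begin{proof}
To define the nonempty words of a monomial, take a disjunction over which
factors are empty. Quantify the first and last position of every other factor,
and state that these intervals tile the word and have the required letters or
lengths modulo $d$.

Conversely, let $u$ satisfy $\exists\bar x\,\varphi$ with $\varphi$
quantifier-free, and fix witnesses for $\bar x$. Mark both end positions and
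the values of all terms and subterms of $\varphi$. Keep the marked letters, and
replace each maximal unmarked factor by its length class. This gives a monomial
that contains $u$ and whose degree is bounded in terms of $\varphi$. In each of
its words the marked positions have the same order, letters, and residues as in
$u$. The end positions are retained, and adjacent marked positions stay
adjacent. So all terms take corresponding values, and the word satisfies
$\exists\bar x\,\varphi$. The language of the sentence is therefore a union of
monomials of bounded degree.
\end{proof}

In both settings $\cP$ contains $A^*$ and is closed under union and
concatenation. By taking conjunctions of sentences, it is also closed under
intersection.

\subsection{The Preorders $\sq_k$}

For $k\ge1$, write $u\sq_k v$ if every monomial of degree $k$ that contains $u$
also contains $v$. The preorder $\sq_k$ has finitely many equivalence classes,
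and it becomes finer as $k$ grows. Basic sets are upper sets for every $k$.

A \emph{pumping pair} $(X,E)$ is the pair $(A^d,(A^d)^*)$ in setting (I). In
setting (II) it is any pair $(X_B,B^*)$ with $\emptyset\ne B\subseteq A$, where
\begin{equation}\label{eq:XB}
X_B=\bigcup\; b_1\{b_1\}^*\,b_2\{b_1,b_2\}^*\cdots
b_{m-1}\{b_1,\ldots,b_{m-1}\}^*\,b_m
\end{equation}
and the union is over all enumerations $b_1,\ldots,b_m$ of $B$. In other words,
$X_B$ consists of the words $u$ with $\alpha(u)=B$ in which the last letter
occurs only once. In either setting $E$ is a basic set closed under
concatenation, $X^*\subseteq E$, and $\eps\notin X$.

\begin{lemma}\label{lem:order}
The following holds in both settings.
\begin{enumerate}
\item $L\in\cP$ if and only if $L$ is an upper set of $\sq_k$ for some, and
hence for all large, $k$.
\item If $u\sq_k u'$ and $v\sq_k v'$, then $uv\sq_k u'v'$.
\item For all $k,m$ there is $K$ such that, whenever $l\le m$ and
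$u_1\cdots u_l\sq_K v$, we can write $v=v_1\cdots v_l$ with $u_j\sq_k v_j$ for
all $j$.
\item If $(X,E)$ is a pumping pair, $u\in X^+$, and $z\in E$, then
$u^{2k}\sq_k u^{2k}zu^{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monomials of degree $k$ are upper sets of $\sq_k$. Conversely, every upper
set is a union of intersections of these finitely many monomials.

(2) If a basic set $H$ contains $xy$, then there are basic sets $H'\ni x$ and
$H''\ni y$ with $H'H''\subseteq H$. So if a monomial $P$ of degree $k$ contains
$uv$, there are monomials $P'\ni u$ and $P''\ni v$ of degree $k$ with
$P'P''\subseteq P$. Then $u'v'\in P'P''\subseteq P$.

(3) Put $\up u=\{v\mid u\sq_k v\}$. There are finitely many products
$\up u_1\cdots\up u_l$ with $l\le m$, and by (1) they belong to $\cP$. Choose
$K$ such that all of them are upper sets of $\sq_K$.

(4) Let $u^{2k}\in H_1\cdots H_k$ with basic sets $H_j$. The $k-1$ cuts of this
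factorization leave one of the $k$ consecutive copies of $uu$ intact, say
within $H_j$. Then $H_j$ is a length class in setting (I), and a set $C^*$ with
$C\supseteq\alpha(u)$ in setting (II). In both cases $H_j$ is closed under
inserting words of $E$. Write $u^{2k}=u^iu^l$, cutting where that copy of $uu$
begins, and insert $u^lzu^i\in E$ there. The result is $u^{2k}zu^{2k}$, and it
lies in $H_1\cdots H_k$.
\end{proof}

\section{The Local Classes $\cC^d_k(n)$}\label{sec:local}

Let $k\ge0$ and $d\ge1$, and number positions from $0$. The \emph{window} of
$u$ at a position $i<|u|-k$ is the factor of length $k+1$ starting there. For
$u,v\in A^+$, the relation $u\le^d_k v$ holds if $u=v$ has length at most $k$,
or if the following conditions are met. Both words are longer than $k$. They
have the same prefix and the same suffix of length $k$. Finally, there is a
strictly increasing map $f$ from the positions of $u$ to those of $v$ that
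preserves residues modulo $d$, such that for $i<|u|-k$ the window of $u$ at $i$
is the window of $v$ at $f(i)$. The class $\cC^d_k$ consists of the upper sets
of $(A^+,\le^d_k)$.

\begin{theorem}\label{thm:local}
For fixed $k,d,n$, deciding $L(M)\in\cC^d_k(n)$ is in $\NL$, even if the
alphabet is part of the input.
\end{theorem}

\begin{proof}
We may assume $L=L(M)\subseteq A^+$. For $|u|>k$, let $c(u)$ be the sequence of
windows of $u$, each tagged with its position modulo $d$ and with the prefix
and suffix of $u$ of length $k$. For $1\le|u|\le k$, let $c(u)$ be a single new
letter naming $u$. Then $u\le^d_k v$ if and only if $c(u)$ is a (scattered)
subword of $c(v)$. For the ``if'' direction, extend the embedding of the
windows to the last $k$ positions of $u$ by mapping the last window onto its
image.

Nondeterministic automata for $c(L)$ and $c(A^+-L)$ can be built in logarithmic
space. They store a state of $M$, the last $k$ letters, a residue, and the
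guessed prefix and suffix. Let $Y_0=c(L)$. For $i\ge1$, let $Y_i$ consist of
those words of $c(L)$ (for even $i$) or of $c(A^+-L)$ (for odd $i$) that have a
subword in $Y_{i-1}$. By Lemma~\ref{lem:chain}, $L\notin\cC^d_k(n)$ if and only
if $Y_n\ne\emptyset$. An automaton for $Y_i$ arises from one for $Y_{i-1}$ by
adding all self-loops and forming a product. So $n$ logspace constructions and
one reachability test suffice.
\end{proof}

\section{A Characterization by Walks}\label{sec:char}

Fix a dfa $M$ and one of the two settings. We describe how chains act on tuples
of states. To express that two chains begin with the same word, we index tuples
by trees.

\subsection{Trees of Words}

Let $T$ be a finite rooted tree, whose root is always called $0$. A tuple of
words $w=(w_i)_{i\in T}$ is \emph{$k$-monotone} if $w_i\sq_k w_j$ whenever $j$
is a child of $i$. Tuples are concatenated componentwise, and they act on
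$p\in Z^T$ by $p\cdot w=(\delta(p_i,w_i))_{i\in T}$. By
Lemma~\ref{lem:order}(2), products of $k$-monotone tuples are $k$-monotone.
Applying Lemma~\ref{lem:order}(3) along each edge, from the root downwards,
gives a converse.

\begin{lemma}\label{lem:split}
For all $k,m$ there is $K$ with the following property. If $w$ is $K$-monotone
and $w_0=u_1\cdots u_l$ with $l\le m$, then $w$ is a product of $l$ tuples that
are $k$-monotone and have the roots $u_1,\ldots,u_l$. \qed
\end{lemma}

\begin{definition}
For $X\subseteq A^*$, let $R_T(X)$ be the set of all $(p,q)\in Z^T\times Z^T$
such that for every $k$ there is a $k$-monotone tuple $w$ with $w_0\in X$ and
$p\cdot w=q$. We call such a tuple a \emph{witness}.
\end{definition}

The set of pairs that have a $k$-monotone witness is finite and shrinks as $k$
grows. It therefore equals $R_T(X)$ for all large $k$. We call these $k$
\emph{sufficient} for $R_T(X)$. No bound on them will be needed.

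Let $P_n$ be the path $0,1,\ldots,n$, rooted at $0$. Call $q\in Z^{P_n}$
\emph{alternating} if $q_i\in F$ holds exactly for the even $i$.

\begin{proposition}\label{prop:member}
$L(M)\notin\cP(n)$ if and only if $((s_0,\ldots,s_0),q)\in R_{P_n}(A^*)$ for
some alternating $q$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:order}(1), $L(M)\notin\cP(n)$ if and
only if for every $k$ there is a 1-alternating $\sq_k$-chain of length $n$.
Such a chain is a $k$-monotone tuple leading from $(s_0,\ldots,s_0)$ to an
alternating tuple. For ``only if'', take $k$ sufficient for $R_{P_n}(A^*)$.
\end{proof}

We compute $R_T(A^*)$ along a regular expression for $A^*$. Relations are
composed from left to right.

\begin{lemma}\label{lem:rules}
$R_T(\{\eps\})$ is the identity, and $R_T(\{a\})$ consists of the pairs
$(p,\,p\cdot(a,\ldots,a))$. Moreover,
\[
R_T(X\cup Y)=R_T(X)\cup R_T(Y)\qquad\text{and}\qquad R_T(XY)=R_T(X)\circ R_T(Y).
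\]
\end{lemma}

\begin{proof}
The first two claims hold because $\{\eps\}$ and $\{a\}$ are upper sets. In the
two equations, $\supseteq$ follows by reusing or concatenating witnesses. For
$\subseteq$, let $k$ be sufficient for $R_T(X)$ and $R_T(Y)$. In the case of
the union, take a $k$-monotone witness. In the case of the product, take a
$K$-monotone witness and cut it in two by Lemma~\ref{lem:split}.
\end{proof}

\subsection{Iteration}

The \emph{branches} of $T$ are the subtrees rooted at the children of $0$. Let
$T\vee T$ consist of two copies of $T$ with their roots identified. Tuples
$p,q\in Z^T$ with $p_0=q_0$ combine to a tuple $p\vee q\in Z^{T\vee T}$. We
regard relations as directed graphs; cycles have positive length.

\begin{definition}
Let $(X,E)$ be a pumping pair. A pair $(p,q)\in Z^T\times Z^T$ is a
\emph{jump} if
\begin{itemize}
\item[(J1)] $p_0=q_0$, and $p\vee q$ lies on a cycle of $R_{T\vee T}(X)$;
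\item[(J2)] $(p|_S,q|_S)\in R_S(E)$ for every branch $S$ of $T$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:star}
For every pumping pair $(X,E)$, we have $(p,q)\in R_T(X^*)$ if and only if
there is a (possibly empty) walk from $p$ to $q$ whose edges are jumps or
belong to $R_T(X)$.
\end{theorem}

\begin{proof}
``If.'' By Lemma~\ref{lem:rules}, $R_T(X^*)$ is reflexive and transitive and
contains $R_T(X)$. So let $(p,q)$ be a jump, and let $k\ge1$. Concatenating
witnesses along the cycle in (J1) gives $k$-monotone tuples $x,y$ on $T$ with a
common root $u\in X^+$ such that $p\cdot x=p$ and $q\cdot y=q$. By (J2) there
are words $z_i$ for $i\ne0$ with $\delta(p_i,z_i)=q_i$. They are $k$-monotone
on each branch, and $z_i\in E$ if $i$ is a child of the root. Put
\[
w_0=u^{2k}\qquad\text{and}\qquad w_i=x_i^{2k}\,z_i\,y_i^{2k}\quad(i\ne0).
\]
Then $w_0\in X^*$ and $p\cdot w=q$. For a child $i$ of the root,
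Lemma~\ref{lem:order}(4) and (2) give $w_0\sq_k u^{2k}z_iu^{2k}\sq_k w_i$. On
the other edges Lemma~\ref{lem:order}(2) applies directly. So $w$ is a
$k$-monotone witness.

``Only if.'' Let $(p,q)\in R_T(X^*)$. Choose $k$ sufficient for $R_T(X)$, for
$R_{T\vee T}(X)$, and for $R_S(E)$ for all branches $S$. Put $r=|Z|^{2|T|}$.

We first cut an arbitrary word $u_1\cdots u_l$ with $u_j\in X$ into a bounded
number of pieces. The \emph{type} of the factor $u_j$ consists of its
equivalence class under $\sq_k$ and the states before and after $u_j$ in the
run of $M$ from $p_0$. Group the factors into \emph{blocks} of $r$ consecutive
factors, leaving a remainder of fewer than $r$. The type of a block is the
sequence of the types of its factors. Let $c$ be the number of possible types
of blocks.

Now group the blocks into \emph{segments}. The first segment extends from the
first block to the last block of the same type, and the remaining blocks are
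grouped in the same way. Every segment removes a type, so there are at most $c$
segments. As \emph{pieces} we take
\begin{itemize}
\item each factor $u_j$ in the remainder or in the first or last block of a
segment, and
\item for each segment with several blocks, the (possibly empty) word between
its first and its last block.
\end{itemize}
There are at most $m=c(2r+1)+r$ pieces, and $m$ does not depend on the word.

Let $K$ be given by Lemma~\ref{lem:split} for $k$ and $m$, and take a
$K$-monotone witness $w$ for $(p,q)\in R_T(X^*)$. Cut $w_0$ into pieces as
above, and split $w$ accordingly into $k$-monotone tuples. A tuple whose root
is a single factor $u_j$ gives an edge of $R_T(X)$, because $k$ is sufficient.
It remains to cross a segment with several blocks. The run on such a segment
has the form
\[
p^0\xrightarrow{x^1}p^1\xrightarrow{x^2}\cdots\xrightarrow{x^r}p^r
\xrightarrow{\;z\;}
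q^0\xrightarrow{y^1}q^1\xrightarrow{y^2}\cdots\xrightarrow{y^r}q^r ,
\]
where the roots $x^j_0$ and $y^j_0$ are factors of the same type. Thus
$p^j_0=q^j_0$ for $0\le j\le r$. Moreover, if we replace the root of $y^j$ by
$x^j_0$, the tuple is still $k$-monotone and still leads from $q^{j-1}$ to
$q^j$. Gluing it to $x^j$ at the root shows that
\[
p^0\vee q^0,\quad p^1\vee q^1,\quad\ldots,\quad p^r\vee q^r
\]
is a walk in $R_{T\vee T}(X)$. This graph has at most $r$ vertices, so some
$p^j\vee q^j$ lies on a cycle. Hence $(p^j,q^j)$ satisfies (J1).

The tuple $x^{j+1}\cdots x^r\,z\,y^1\cdots y^j$ is $k$-monotone and leads from
$p^j$ to $q^j$. Its root is in $X^*\subseteq E$. Since $E$ is an upper set, all
its components are in $E$. Its restrictions to the branches therefore give
(J2), because $k$ is sufficient. We can now walk from $p^0$ to $p^j$ in
$R_T(X)$, jump to $q^j$, and walk on to $q^r$ in $R_T(X)$.
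\end{proof}

\section{Decidability and Complexity}\label{sec:alg}

For a fixed tree $T$, an element of $Z^T$ occupies logarithmic space. We say
that a relation on $Z^T$ is in $\NL$ if it can be tested in $\NL$ on input
$(M,p,q)$. Such relations are closed under union, intersection, composition,
and transitive closure: guess the intermediate tuples one at a time and verify
each step. Theorem~\ref{thm:star} thus has the following consequence for a
pumping pair $(X,E)$.
\begin{itemize}
\item[$(*)$] If $R_T(X)$, $R_{T\vee T}(X)$, and $R_S(E)$ for all branches $S$
of $T$ are in $\NL$, then so is $R_T(X^*)$.
\end{itemize}
The branches of $T$ have smaller height than $T$, and $T\vee T$ has the same
height as $T$.

\begin{theorem}\label{thm:sd}
For fixed $n$ and $d$, deciding $L(M)\in\Sd(n)$ is in $\NL$, even if the
alphabet is part of the input. In particular, this holds for $\Ssig(n)$.
\end{theorem}

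\begin{proof}
We use setting (I), with $X=A^d$ and $E=X^*$. By Lemma~\ref{lem:rules},
$R_T(X)$ is in $\NL$ for every $T$: guess $d$ letters and apply them to all
components. By $(*)$ and induction on the height, $R_T(E)$ is in $\NL$ for
every $T$. The same follows for $R_T(A^*)$, since
\begin{equation}\label{eq:mod}
A^*=(A^d)^*\,(\{\eps\}\cup A\cup\cdots\cup A^{d-1}).
\end{equation}
Now check that $\eps\notin L(M)$ and apply Propositions~\ref{prop:normal}
and~\ref{prop:member}.
\end{proof}

\begin{theorem}\label{thm:s2}
For fixed $n$ and $A$, deciding $L(M)\in\Stwo(n)$ is in $\NL$.
\end{theorem}

\begin{proof}
We use setting (II) and show that $R_T(B^*)$ is in $\NL$ for all $T$ and all
$B\subseteq A$. The induction is on $|B|$ plus the height of $T$. For
$B=\emptyset$ the relation is the identity. Let $B\ne\emptyset$. Formula
\eqref{eq:XB} builds $X_B$ from letters and sets $C^*$ with $C\subsetneq B$. So
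$R_T(X_B)$ and $R_{T\vee T}(X_B)$ are in $\NL$, by induction and
Lemma~\ref{lem:rules}. By induction, so is $R_S(B^*)$ for each branch $S$.
Hence $R_T(X_B^*)$ is in $\NL$ by $(*)$. Repeatedly removing the shortest
prefix that contains all letters of $B$ shows that
\[
B^*=X_B^*\cdot\bigcup_{C\subsetneq B}C^* ,
\]
and Lemma~\ref{lem:rules} completes the induction. Now apply
Proposition~\ref{prop:member}.
\end{proof}

For $\St(n)$ the modulus is not known in advance. But every jump comes with a
short loop, and it is enough to count modulo the length of this loop.

\begin{theorem}\label{thm:tau}
For fixed $n$, deciding $L(M)\in\St(n)$ is in $\NL$, even if the alphabet is
part of the input.
\end{theorem}

\begin{proof}
Consider setting (I) with modulus $d$. Let $G^d_n$ be the graph on $Z^{P_n}$
whose edges are the \emph{letter edges} $(p,\,p\cdot(a,\ldots,a))$, of weight
$1$, and the jumps, of weight $0$. By Theorem~\ref{thm:star},
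Lemma~\ref{lem:rules}, and \eqref{eq:mod}, a pair is in $R_{P_n}(A^*)$ if and
only if it is joined by a walk in $G^d_n$. Likewise, it is in
$R_{P_n}((A^d)^*)$ if and only if it is joined by a walk of weight divisible by
$d$. (For the ``if'' directions, concatenate witnesses: a letter edge adds one
letter to the root, and a jump adds a word of $(A^d)^*$.)

Condition (J1) says that $p_0=q_0$ and that some word in $(A^d)^+$ fixes all
components of $p$ and $q$. Taking $d$-th powers shows that any nonempty word
will do. If there is such a word, there is one of length at most
$r_n=|Z|^{2n+2}$. For $n\ge1$, condition (J2) says that $G^d_{n-1}$ has a walk
from $p'=(p_1,\ldots,p_n)$ to $q'=(q_1,\ldots,q_n)$ of weight divisible by $d$.

Define graphs $G_n$ recursively, without reference to $d$. The graph $G_n$ has
the letter edges. It has an edge $(p,q)$ of weight $0$ if $p_0=q_0$ and there
is a word $u$ with $1\le|u|\le r_n$ such that
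\begin{itemize}
\item $u$ fixes all components of $p$ and $q$, and
\item if $n\ge1$, then $G_{n-1}$ has a walk from $p'$ to $q'$ of weight
divisible by $|u|$.
\end{itemize}
We claim that $G^d_n=G_n$ whenever $r_n!$ divides $d$. This is clear for $n=0$.
For $n\ge1$ we have $G^d_{n-1}=G_{n-1}$ by induction. Let $u$ satisfy the first
condition, with $1\le|u|\le r_n$. Then $|u|$ divides $d$, so a weight divisible
by $d$ is divisible by $|u|$. Conversely, $u$ labels a closed walk of weight
$|u|$ at $p'$. Prefixing copies of it turns any walk from $p'$ of weight
divisible by $|u|$ into one of weight divisible by $d$. This proves the claim.

By induction on $n$, the edges of $G_n$ can be tested in $\NL$. Guess $u$
letter by letter, keeping its length and the current states. Then guess a walk
in $G_{n-1}$, keeping its weight modulo $|u|$.

Finally, $n$ sentences use only finitely many moduli, and a residue condition
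can be expressed using any multiple of its modulus. So $L(M)\in\St(n)$ if and
only if $L(M)\in\Sd(n)$ for some multiple $d$ of $r_n!$. By the claim and
Propositions~\ref{prop:normal} and~\ref{prop:member}, this holds if and only if
$\eps\notin L(M)$ and $G_n$ has no walk from $(s_0,\ldots,s_0)$ to an
alternating tuple.
\end{proof}

\section{Exact Complexity}\label{sec:exact}

\begin{proposition}\label{prop:hard}
All membership problems in the Main Theorem are $\NL$-hard.
\end{proposition}

\begin{proof}
We reduce from the $\NL$-complete problem of deciding that a vertex $t$ is not
reachable from a vertex $s\ne t$, in a directed graph in which every vertex has
two outgoing edges (loops and parallel edges are allowed). Let $a,b\in A$ be
distinct. The states of $M$ are the vertices and a new state $t'$. The initial
state is $s$, and the only accepting state is $t$. The letter $a$ exchanges $t$
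and $t'$, and all other letters fix them. At any other vertex, $a$ follows the
first edge and the other letters follow the second. This dfa can be computed in
logarithmic space.

If $t$ is unreachable, then $L(M)=\emptyset$ belongs to all the classes.
Otherwise let $x\in A^+$ lead from $s$ to $t$. Given $d$ and $k$, put
\[
v=\bigl((aab)^d\bigr)^{2k},\qquad z=ab^{d-1},\qquad w_i=x\,v\,(zv)^i .
\]
The word $v$ has an even number of $a$'s and $z$ has one, so $w_i\in L(M)$
exactly for the even $i$. For $k\ge1$, Lemma~\ref{lem:order}(4) and (2) give
$w_i\sq_k w_{i+1}$ in both settings; in setting (II) note that
$aab\in X_{\{a,b\}}$. Also $w_i\le^d_k w_{i+1}$, since $w_i$ is a prefix of
$w_{i+1}$, both words are longer than $k$, and both end in $v$, where
$|v|\ge k$. So for all $d$ and $k$ there are 1-alternating chains of every
length. By Lemmas~\ref{lem:chain} and~\ref{lem:order}(1), $L(M)$ belongs to
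none of the classes.
\end{proof}

Theorems~\ref{thm:local}, \ref{thm:sd}, \ref{thm:s2}, and~\ref{thm:tau} and
Proposition~\ref{prop:hard} together prove the Main Theorem.

\section{Conclusions}

The hierarchies over $\Ssig$, $\Sd$, $\St$, and $\Stwo$ are all governed by
Theorem~\ref{thm:star}. They differ only in the expression for $A^*$ to which
it is applied and, for $\St$, in the way lengths are counted. For $\Sigma_1$
the algorithms need just paths and two paths glued at the root. For $\Stwo$ the
tree may double once for each letter, which is why Theorem~\ref{thm:s2} is
stated for a fixed alphabet. All bounds concern a fixed level $n$. We have not
tried to optimize the dependence on $n$.

\end{document}
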